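\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short solution to Tingley's problem for Schatten classes]{A short solution to Tingley's problem for $p$-Schatten von Neumann classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $1<p<\infty$, $p\neq 2$. A theorem of Fern\'andez-Polo, Jord\'a and Peralta asserts that a surjective isometry between the unit spheres of two Schatten classes $C_p(H)$ and $C_p(H')$ is the restriction of a complex linear or conjugate linear surjective isometry. We give a short proof, which is the same in all dimensions and quotes only the strict convexity of $C_p(H)$ and the Clarkson--McCarthy inequality with its case of equality. The new point is that the parallelogram law forces the homogeneous extension of the isometry to be additive on the rows and on the columns of $C_p(H)$.
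\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Write $S(X)$ for the unit sphere of a Banach space $X$. Tingley's problem, which originates in \cite{Ting}, asks whether each surjective isometry $\Delta:S(X)\to S(Y)$ is the restriction of a real linear isometry of $X$ onto $Y$. For a long time it was studied one class of spaces at a time. Affirmative answers were found for Hilbert spaces \cite{Ding02}, for $\ell_p$ and $L^p$ spaces \cite{Ding03,Tan}, and, on the non-commutative side, for the trace class \cite{FGPV}, von Neumann algebras \cite{FP} and their preduals \cite{Mori}. An account of this period can be found in \cite{Per}.\smallskip

The Schatten classes $C_p(H)$, with $1<p<\infty$ and $p\neq 2$, were settled by F.J. Fern\'andez-Polo, E. Jord\'a and A.M. Peralta \cite{FJP}, who also showed that the extension is complex linear or conjugate linear. They solve the case $\dim(H)=2$ by matrix computations and deduce that, up to a conjugation, $\Delta$ preserves the transition probabilities between minimal partial isometries. L. Moln\'ar's version of Wigner's theorem \cite{Mol} then provides a candidate for the extension. To see that the candidate agrees with $\Delta$ they prove an identity principle, modelled on a lemma of G. Nagy \cite{Nagy}, by means of perturbation bounds for singular values and a theorem of R. Bhatia and P. \v{S}emrl \cite{BS}.\smallskip

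Three preprints of 2026 return to this result. J. Huang and Y. Zhu \cite{HZ1} extend it to $0<p\leq 1$. They recover the transition probabilities by a direct spectral computation and obtain the identity principle from interlacing and logarithmic submajorization, while Moln\'ar's theorem keeps its role. In \cite{HZ2} the same authors treat Haagerup $L_p$ spaces. They prove that the homogeneous extension of $\Delta$ is additive on orthogonal pairs. In infinite dimensions, a spare orthogonal direction and the Mazur--Ulam theorem then lead quickly to real linearity. Matrix algebras have no such direction, and for them \cite{HZ2} invokes the theorem for Schatten classes. Finally, a preprint by OpenAI \cite{OAI} gives a real linear extension for arbitrary Banach spaces. Its proof goes through ultrapowers, Darbo's fixed point theorem, a series of estimates on extremal chords, and the Mazur--Ulam theorem.\smallskip

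In this note we prove the full theorem of \cite{FJP} (see Theorem \ref{t main}) without a Wigner-type theorem, an identity principle, a matrix computation or the Mazur--Ulam theorem. Let $T$ be the homogeneous extension of $\Delta$. It is additive on orthogonal pairs (Lemma \ref{l orthogonal}), and hence preserves the operators of rank one (Corollary \ref{c rank one}). On a subspace made of operators of rank at most one, such as a row or a column, the $p$-norm is the Hilbert--Schmidt norm. Elsewhere the two norms are related by an inequality whose direction depends only on $p$. Together with the parallelogram law, this forces $T$ to be additive on every such subspace (Proposition \ref{p rows}). Interchanging two finite sums, we conclude that $T$ acts column by column, and so it is additive.\smallskip

Lemma \ref{l orthogonal} and its proof are due to Huang and Zhu \cite[Lemma 3.4 and Theorem 3.5]{HZ2}; we include the argument in full. The preservation of orthogonality and of rank one, and the connectedness argument that decides between linearity and conjugate linearity, go back to \cite[Lemma 2.3, Propositions 2.4 and 2.7]{FJP}. Subspaces of rank one operators are a classical tool in linear preserver problems (see, for example, \cite{MM}). What we add is Proposition \ref{p rows} and the passage from it to additivity. The closest earlier statement we know is \cite[Lemma 3.4]{HZ1}, where the inner product of two minimal partial isometries $e,v$ is recovered from the function $\lambda\mapsto\|\lambda e-v\|_p$ on the unit circle.

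\section{The results}

Throughout, $H$ and $H'$ are non-zero complex Hilbert spaces of arbitrary dimension, and $p\in(1,\infty)\setminus\{2\}$. For $\eta,\xi\in H$ we denote by $\eta\otimes\xi$ the operator $\zeta\mapsto(\zeta|\xi)\eta$. Every compact operator $a$ on $H$ has a finite or countable \emph{Schmidt decomposition}
$$a=\sum_k\lambda_k\,\eta_k\otimes\xi_k,$$
where $(\eta_k)$ and $(\xi_k)$ are orthonormal systems and the numbers $\lambda_k>0$ are the non-zero singular values of $a$. The Banach space $C_p(H)$ consists of those $a$ for which $\|a\|_p=(\sum_k\lambda_k^p)^{1/p}$ is finite. The series then converges in $\|\cdot\|_p$, so the finite rank operators are dense in $C_p(H)$ (see \cite[Chapter III]{GK}).\smallskip

The Hilbert--Schmidt norm $\|\cdot\|_2$ comes from the real inner product $\langle a,b\rangle=\operatorname{Re}\operatorname{tr}(b^*a)$. It agrees with $\|\cdot\|_p$ on operators of rank at most one. For every finite rank operator $c$, comparing the $\ell_p$ and $\ell_2$ norms of its singular values gives
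\begin{equation}\label{eq comparison}
\|c\|_p\geq\|c\|_2\quad\hbox{if } p<2,\qquad \|c\|_p\leq\|c\|_2\quad\hbox{if } p>2.
\end{equation}

Two operators $a,b\in C_p(H)$ are \emph{orthogonal}, written $a\perp b$, if $a^*b=0$ and $ab^*=0$. In that case the non-zero singular values of $a\pm b$ are those of $a$ together with those of $b$. Hence the ranks add, and $\|a\pm b\|_p^p=\|a\|_p^p+\|b\|_p^p$. The terms of a Schmidt decomposition are mutually orthogonal.\smallskip

We quote two classical facts from C.A. McCarthy's paper \cite{McC}. First, $C_p(H)$ is strictly convex: if $a,b\neq0$ and $\|a+b\|_p=\|a\|_p+\|b\|_p$, then $a$ is a positive multiple of $b$. Second, all $a,b\in C_p(H)$ satisfy the Clarkson--McCarthy inequality
\begin{equation}\label{eq Clarkson}
\|a+b\|_p^p+\|a-b\|_p^p\
\begin{cases}
\ \leq\ 2\|a\|_p^p+2\|b\|_p^p & \hbox{if } p<2,\\
\ \geq\ 2\|a\|_p^p+2\|b\|_p^p & \hbox{if } p>2,
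\end{cases}
\end{equation}
with equality if and only if $a\perp b$ (\cite[Theorem 2.7]{McC}; see also \cite{RX} for this form of the equality case).\smallskip

From now on $\Delta:S(C_p(H))\to S(C_p(H'))$ is a surjective isometry, and $T:C_p(H)\to C_p(H')$ is its \emph{homogeneous extension}, defined by
$$T(0)=0,\qquad T(a)=\|a\|_p\,\Delta\big(a/\|a\|_p\big)\quad(a\neq0).$$

\begin{remark}\label{r extension}
The map $T$ is a continuous bijection which preserves the norm. Its inverse is the homogeneous extension of $\Delta^{-1}$, so whatever we prove for $T$ also holds for $T^{-1}$. For $x\in S(C_p(H))$ we have $\|\Delta(x)-\Delta(-x)\|_p=2$, whence $\Delta(-x)=-\Delta(x)$ by strict convexity. Therefore $T(ta)=tT(a)$ for all real $t$, and
\begin{equation}\label{eq plus minus}
\|T(a)\pm T(b)\|_p=\|a\pm b\|_p\qquad\hbox{whenever }\|a\|_p=\|b\|_p.
\end{equation}
\end{remark}

We begin with the lemma of Huang and Zhu.

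\begin{lemma}[\cite{HZ2}]\label{l orthogonal}
If $a\perp b$ in $C_p(H)$, then $T(a+b)=T(a)+T(b)$ and $T(a)\perp T(b)$.
\end{lemma}

\begin{proof}
We may assume that $a,b\neq0$ and $\|a\pm b\|_p=1$. Put $\alpha=\|a\|_p\in(0,1)$ and $x=a/\alpha$, and define $u,w\in C_p(H')$ by $T(a\pm b)=u\pm w$. By \eqref{eq plus minus}, applied to $a+b$ and $a-b$, we have $\|u\|_p=\alpha$ and $\|w\|_p=\|b\|_p$.

Let $\varepsilon=1$ if $p<2$, and $\varepsilon=-1$ if $p>2$. Using \eqref{eq plus minus} again, and $x\perp b$, we get
$$\|T(x)+\varepsilon(u\pm w)\|_p^p=\|x+\varepsilon(a\pm b)\|_p^p=(1+\varepsilon\alpha)^p+\|w\|_p^p.$$
Thus \eqref{eq Clarkson}, applied to $T(x)+\varepsilon u$ and $w$, reads
$$\|T(x)+u\|_p\geq1+\alpha\quad\hbox{if }p<2,\qquad \|T(x)-u\|_p\leq1-\alpha\quad\hbox{if }p>2.$$
Since $\|T(x)\|_p=1$ and $\|u\|_p=\alpha$, in either case we have equality in the triangle inequality, and strict convexity gives $u=\alpha T(x)=T(a)$. As $T(b\pm a)=w\pm u$, the same argument gives $w=T(b)$. Finally, $\|u\pm w\|_p^p=1=\|u\|_p^p+\|w\|_p^p$, so $u\perp w$ by the case of equality in \eqref{eq Clarkson}.
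\end{proof}

\begin{corollary}\label{c rank one}
$T$ maps operators of rank one to operators of rank one.
\end{corollary}

\begin{proof}
An operator has rank at least two precisely when it is the sum of two non-zero orthogonal operators. By Lemma \ref{l orthogonal}, this property is preserved by $T^{-1}$.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{p rows}
Let $E$ be a linear subspace of $C_p(H)$ whose elements have rank at most one. Then $T$ is additive on $E$.
\end{proposition}

\begin{proof}
Take $e,v\in E$ of norm one. By Corollary \ref{c rank one}, the four operators $e$, $v$, $T(e)$, $T(v)$ have Hilbert--Schmidt norm one. Since $e\pm v\in E$, \eqref{eq plus minus} gives $\|T(e)\pm T(v)\|_p=\|e\pm v\|_2$. Two applications of the parallelogram law now show that
$$\|T(e)+T(v)\|_p^2+\|T(e)-T(v)\|_p^2=4=\|T(e)+T(v)\|_2^2+\|T(e)-T(v)\|_2^2.$$
By \eqref{eq comparison}, the terms on the left compare with the corresponding terms on the right in the same direction, so they are equal to them. Hence $\|T(e)-T(v)\|_2=\|e-v\|_2$, that is, $\langle T(e),T(v)\rangle=\langle e,v\rangle$. By homogeneity this identity holds for all $e,v\in E$. Expanding the square, we obtain for $a,b\in E$
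\[
\|T(a+b)-T(a)-T(b)\|_2^2=\|(a+b)-a-b\|_2^2=0.\qedhere
\]
\end{proof}

We can now prove the theorem of Fern\'andez-Polo, Jord\'a and Peralta.

\begin{theorem}\label{t main}
Let $H$ and $H'$ be complex Hilbert spaces and let $p\in(1,\infty)\setminus\{2\}$. Every surjective isometry $\Delta:S(C_p(H))\to S(C_p(H'))$ extends to a surjective isometry $T:C_p(H)\to C_p(H')$ which is complex linear or conjugate linear.
\end{theorem}

\begin{proof}
We show first that the homogeneous extension $T$ is additive. Let $q_1,\ldots,q_n$ be mutually orthogonal rank one projections on $H$, with sum $q$. Given $a\in C_p(H)q$, let $a_1,\ldots,a_m$ be the terms of a Schmidt decomposition of $a$. Each $a_k$ is a left multiple of $a$, so $a_k=a_kq=\sum_j a_kq_j$. Then
$$T(a)=\sum_{k}T(a_k)=\sum_{k}\sum_{j}T(a_kq_j)=\sum_{j}T(aq_j).$$
The first equality follows from Lemma \ref{l orthogonal}. The second and the third follow from Proposition \ref{p rows}, applied to the rows $a_kC_p(H)$ and to the columns $C_p(H)q_j$, respectively. Each map $a\mapsto T(aq_j)$ is additive, again by Proposition \ref{p rows}, and therefore $T$ is additive on $C_p(H)q$. Any two finite rank operators lie in a common subspace of this form, so $T$ is additive on $C_p(H)$ by density and continuity. In view of Remark \ref{r extension}, $T$ is a surjective real linear isometry extending $\Delta$.\smallskip

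It remains to consider multiplication by $i$. Let $\mathcal U$ be the set of rank one operators of norm one on $H$. Take $e\in\mathcal U$ and write $T(e)=\eta\otimes\xi$. The operators $e$ and $ie$ are orthogonal to the same elements. By Lemma \ref{l orthogonal} for $T$ and $T^{-1}$, so are $T(e)$ and $T(ie)$. In particular, $T(ie)\perp\eta'\otimes\xi'$ whenever $\eta'\perp\eta$ and $\xi'\perp\xi$. Thus $T(ie)$ vanishes on $\{\xi\}^\perp$ and its adjoint vanishes on $\{\eta\}^\perp$ (trivially so if $\dim(H')=1$), which means that $T(ie)=\lambda T(e)$ for a scalar $\lambda$. Since $T$ is an isometry, $|\lambda|=1$ and $|1-\lambda|=|1-i|$, so $\lambda=\pm i$.

The sign depends continuously on $e$, and $\mathcal U$ is connected, being a continuous image of $S(H)\times S(H)$. Hence the sign is constant. The real linear span of $\mathcal U$ is dense in $C_p(H)$, so either $T(ia)=iT(a)$ for all $a$, or $T(ia)=-iT(a)$ for all $a$.
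\end{proof}

\end{document}
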